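\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bN}{\mathbf N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\Floc}{\mathcal F_{\rm loc}(D)}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
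\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Nonlinear Douglas identity for Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the nonlinear Douglas identity for every regular symmetric Dirichlet form, every open set, and every convex nonlinearity with absolutely continuous derivative. The accompanying trace inequality holds for all forms if and only if the second derivative of the nonlinearity is an $A_\infty$ weight. We find its best constant and show that it is already needed for the fractional Laplacian on bounded smooth sets.
\end{abstract}
\maketitle

\section{Introduction}
The energy of a function $u$ harmonic in the unit disc can be read off from its boundary values $g$. This was discovered in 1931 by J. Douglas \cite{Dou}, in his work on the Plateau problem:
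\begin{equation}\label{eq:classical}
\int_{B(0,1)}|\nabla u(x)|^2\,\dd x=\frac1{8\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{(g(s)-g(t))^2}{\sin^2((s-t)/2)}\,\dd s\,\dd t .
\end{equation}
Doob \cite{Doob} and Fukushima \cite{Fuk} carried \eqref{eq:classical} over to the Martin boundary. For general symmetric Markov processes the quadratic formula is due to Silverstein \cite{Sil}, Fukushima, He and Ying \cite{FHY}, and Chen, Fukushima and Ying \cite{CFY}. A version designed for nonlocal exterior problems was given by Bogdan, Grzywny, Pietruska-Pa\l uba and Rutkowski \cite{BGPR1}.

Our starting point is the nonlinear identity of the same four authors \cite{BGPR}. Consider a L\'evy operator with kernel $\nu(x,y)=\nu(|x-y|)$ and an open set $D\subset\R^d$ with Poisson kernel $P_D$. Let $\gamma_D(w,z)=\int_D\nu(w,x)P_D(x,z)\,\dd x$ and $a^{\langle k\rangle}=|a|^k\sgn a$. By \cite[Theorem 4.1]{BGPR}, for $1<p<\infty$ and the Poisson integral $u=P_D[g]$,
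\begin{multline}\label{eq:old}
\tfrac12\iint_{\R^d\times\R^d\setminus D^c\times D^c}(u(x)^{\langle p-1\rangle}-u(y)^{\langle p-1\rangle})(u(x)-u(y))\,\nu(x,y)\,\dd x\,\dd y\\
=\tfrac12\iint_{D^c\times D^c}(g(w)^{\langle p-1\rangle}-g(z)^{\langle p-1\rangle})(g(w)-g(z))\,\gamma_D(w,z)\,\dd w\,\dd z,
\end{multline}
if the right-hand side is finite. The second part of that theorem is a trace result: if the left-hand side is finite for an arbitrary $u$, then the right-hand side is finite for $g=u|_{D^c}$. The theorem requires $\nu$ to be positive, nonincreasing and $C^2$, with derivative and scaling bounds. It also requires $|\partial D|=0$ and a volume density condition on $D^c$. The role of the last two conditions is to make the process leave $D$ by a jump.

Later, Bogdan, Fafu\l a and Rutkowski \cite{BFR} proved an analogue of \eqref{eq:old} for the Laplacian on bounded $C^{1,1}$ sets, using sharp estimates of the Green function. Gutowski and Kwa\'snicki \cite{GK} described the $p$-form of an arbitrary regular Dirichlet form, and Bogdan, Kutek and Pietruska-Pa\l uba \cite{BKP} developed the martingale calculus of general convex functions. These two papers contain Hardy--Stein identities but do not treat the Douglas identity. As far as we know, for $p\ne2$ it has been available only in the settings of \cite{BGPR} and \cite{BFR}.

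We remove all the assumptions on the kernel and on the set, and we allow general nonlinearities. Take a regular symmetric Dirichlet form with strongly local energy measure $\Gamma$ and jump measure $J$. For a Borel function $\rho\ge0$ on $\R$ put
\begin{equation}\label{eq:Theta}
\Theta_\rho(a,b)=(b-a)\int_a^b\rho(s)\,\dd s .
\end{equation}
The integrand in \eqref{eq:old} corresponds to $\rho_p(s)=(p-1)|s|^{p-2}$, and $\rho(s)=1/|s|$ gives the entropy production $(b-a)(\log b-\log a)$ for $a,b>0$. We show that for every open $D$ and every $g$ with convergent Poisson integral $u$,
\begin{equation}\label{eq:new}
\int_D\rho(u)\,\dd\Gamma[u]+\tfrac12\iint_{(D^c\times D^c)^c}\Theta_\rho(u(x),u(y))\,J(\dd x,\dd y)
=\tfrac12\iint_{D^c\times D^c}\Theta_\rho(g(w),g(z))\,\gamma_D(\dd w,\dd z);
\end{equation}
see Theorem \ref{th:main}. Here $\gamma_D$ is the Feller measure. If the exit time $\tau$ from $D$ is finite, it is given by two independent copies $X,X'$ of the process:
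\begin{equation}\label{eq:gammaintro}
\gamma_D(A\times B)=\int_D\EE^x\otimes\EE^x\Big[\frac1{\tau+\tau'};\ X'_{\tau'}\in A,\ X_\tau\in B\Big]\,m(\dd x).
\end{equation}
When the process exits by a jump, this is the kernel in \eqref{eq:old}. Otherwise it has an additional part, without which the identity fails (Example \ref{ex:plane}). The class of nonlinearities cannot be enlarged to all differentiable convex functions, since a singular part of the second derivative destroys the identity (Example \ref{ex:singular}).

We also give the sharp form of the trace result. For an arbitrary $u$ of finite energy, the right-hand side of \eqref{eq:new}, evaluated at the trace of $u$, is at most $K_\rho$ times the left-hand side, where
\begin{equation}\label{eq:K}
K_\rho=\sup_{a<b}\ (b-a)\int_a^b\rho\ \Big/\Big(\int_a^b\sqrt\rho\Big)^2 .
\end{equation}
No smaller constant works, even for a fixed fractional Laplacian $\Delta^{\alpha/2}$, $\alpha<d$, on bounded smooth sets. Finiteness of $K_\rho$ is a reverse H\"older inequality for $\sqrt\rho$, which is equivalent to $\rho\in A_\infty$, see Str\"omberg and Wheeden \cite{SW}. For powers we get
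\begin{equation}\label{eq:Kp}
K_p:=K_{\rho_p}=\frac{p^2}{4(p-1)}\max_{0\le t\le1}\frac{(1+t)(1+t^{p-1})}{(1+t^{p/2})^2},
\end{equation}
for instance $K_4=3/2$. This is also the best value of the unspecified quasiminimizer constant in \cite[Proposition 5.2]{BGPR}.

Several ingredients are borrowed. The combination of a variance formula with the Hardy--Stein identity comes from \cite{BGPR}, and it handles the paths which enter $D$ by a jump. For the remaining paths we adapt the use of Fatou's lemma in \cite{BFR}. In place of the normal derivative used there we take a limit under a stationary measure on excursions, so no kernel estimates are needed. This measure is a version of the quasi-processes of Hunt \cite{Hunt} and Weil \cite{Weil}, which Silverstein \cite{Sil} applied to quadratic forms. We claim no novelty for $\rho\equiv1$. In particular, Proposition \ref{prop:DP} is a variant of the decomposition of reflected Dirichlet spaces in \cite{Sil} and Chen \cite{Ch1}, and its proof uses a localization similar to that of Chen \cite{Ch2}.

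Section \ref{sec:prelim} introduces the forms and the excursion measure. Section \ref{sec:HS} gives the Hardy--Stein identity, and Section \ref{sec:main} the Douglas identity and the trace inequality. Optimality of the constant is proved in Section \ref{sec:sharp}. Section \ref{sec:disc} contains examples.

\section{Preliminaries}\label{sec:prelim}
Functions and sets are Borel, and $0\cdot\infty=0$. We use the terminology of \cite{CF,FOT}. In particular, q.e.\ means quasi-everywhere, and elements of Dirichlet spaces are taken quasi-continuous. Exceptional sets are discarded without comment.

\subsection{Processes and potential-theoretic notions}
Let $E$ be a locally compact separable metric space, $E_\dagger=E\cup\{\dagger\}$ its one-point compactification, and $m$ a Radon measure on $E$ with full support. Let $(\cE,\cF)$ be a regular symmetric Dirichlet form on $L^2(m)$. Its Hunt process is $(X_t,\cG_t,\PP^x)$, with cemetery $\dagger$, shifts $\theta_t$ and $X_\infty=\dagger$. We write the Beurling--Deny formula as
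\[
\cE(u,u)=\Gamma[u](E)+\tfrac12\iint_{E_\dagger\times E_\dagger}(u(x)-u(y))^2J(\dd x,\dd y),\qquad u\in\cF,\quad u(\dagger)=0 .
\]
Here $\Gamma[u]=\frac12\mu^c_{\langle u\rangle}$, the measure $J$ is symmetric, and $J(\dd x,\{\dagger\})$ is the killing measure.

Fix an open set $D\subset E$ and let $D^c=E_\dagger\setminus D$. The first exit time from $U$ is $\tau_U$, and $\tau=\tau_D$. Unless specified otherwise, a.s.\ means $\PP^x$-a.s.\ for q.e.\ $x\in D$. We assume that the process killed at $\tau$ is transient. By Remark \ref{rem:rec}, this does not restrict \eqref{eq:new}. We distinguish two ways of leaving $D$:
\[
\cJ=\{\tau<\infty,\ X_{\tau-}\in D\},\qquad \cC=\cJ^c .
\]
A \emph{nest} is an increasing sequence of quasi-open sets $U_n\subset D$ with $\tau_{U_n}\uparrow\tau$ a.s. Fix open sets $D_n\subset\subset D_{n+1}$ with union $D$. By quasi-left continuity they form a nest, and $X_{t-}\in D$ for $0<t<\tau$. If $(U_n)$ is a nest and $U_n\subset\subset D$, then $\tau_{U_n}<\infty$ by transience, and quasi-left continuity gives, a.s.,
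\begin{equation}\label{eq:nest}
\tau_{U_n}=\tau\ \text{ for large $n$ on }\cJ,\qquad \tau_{U_n}<\tau\ \text{ for all $n$ on }\cC .
\end{equation}
Let $\Floc$ consist of the functions $u\colon E_\dagger\to\R$ for which there are a nest $(U_n)$ and $u_n\in\cF$ with $u=u_n$ q.e.\ on $U_n$. Nothing is required of $u$ on $D^c$. We put $\Gamma[u]=\Gamma[u_n]$ on $U_n$, which defines a smooth measure on $D$, see Kuwae \cite{Kuw}. Such $u$ is quasi-continuous on $D$. Hence $u(X_t)$ is right-continuous on $[0,\tau)$, and its left limit at $t\le\tau$ is $u(X_{t-})$ whenever $X_{t-}\in D$.

We use the following facts from \cite[Chapters 2--4]{CF} and \cite[Chapters 4 and 5]{FOT}. In them $U\subset D$ is quasi-open.
\begin{itemize}
\item[(F1)] If $A^\mu$ is the additive functional with smooth Revuz measure $\mu$, let $G_U\mu(x)=\EE^xA^\mu_{\tau_U}$. By monotone convergence this extends to smooth measures multiplied by $[0,\infty]$-valued functions, and $\int G_U\mu\,\dd\sigma=\int G_U\sigma\,\dd\mu$. We write $G_U\phi=G_U(\phi m)$. There is a bounded $f\in L^1(m)$, strictly positive on $D$, with $G_Df\le1$ q.e. We fix such an $f$.
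\item[(F2)] For $k\ge0$, the $\PP^x$-expectation of the sum of $k(X_{t-},X_t)$ over the jump times $t\le\tau_U$ is $G_U\sigma(x)$, where $\sigma(\dd x)=\one_U(x)\int k(x,y)J(\dd x,\dd y)$.
\item[(F3)] An excessive function of the killed process which is finite a.e.\ is finite q.e.\ and quasi-continuous. Quasi-continuous functions which agree a.e.\ agree q.e.
\item[(F4)] The extended space $\cF^D_e$ of the killed process is a Hilbert space under $\cE$. Its elements $v$, extended by $0$, belong to $\Floc$, and $v(X_t)\to0$ as $t\uparrow\tau$, a.s.\ on $\cC$. The orthogonal projection of $v$ onto $\cF_e^U=\{w\in\cF_e^D: w=0\text{ q.e.\ off }U\}$ is $v-\EE^{\cdot}v(X_{\tau_U})$. If $|\phi|\le f$, then $G_U\phi\in\cF^U_e$ and $\cE(G_U\phi,w)=\int\phi w\,\dd m$ for $w\in\cF_e^U$.
\item[(F5)] For $u\in\Floc$, the image of $\Gamma[u]$ under $u$ is absolutely continuous, and $\Gamma[\phi(u)]=\phi'(u)^2\Gamma[u]$ for Lipschitz $\phi$.
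\end{itemize}

\begin{lemma}\label{lem:cut}
Let $u\in\Floc$. There are a nest $(U_n)$, sets $O_n\subset\subset D$ and functions $\chi_n\in\cF$ such that $\one_{U_n}\le\chi_n\le\one_{O_n}$ q.e., and $u$ coincides q.e.\ on $O_n$ with a bounded element of $\cF$.
\end{lemma}
\begin{proof}
Intersect a nest from the definition of $\Floc$ with $D_n\cap\{|u|<n\}$ to get a nest $(O_n)$. The function $e_n=G_{O_n}f\in\cF^D_e$ is bounded and vanishes off $O_n$, so it belongs to $\cF$. Put $U_n=\{e_n>1/n\}$ and $\chi_n=1\wedge ne_n$. We have $\EE^x\int_{\tau_{U_n}}^{\tau_{O_n}}f(X_t)\,\dd t=\EE^xe_n(X_{\tau_{U_n}})\le1/n$. Since $f>0$, $(U_n)$ is a nest.
\end{proof}

\subsection{Function $\Theta_\rho$ and related function spaces}
For $\rho\colon\R\to[0,\infty]$ and $u\in\Floc$, let $\cE^\rho_D[u]$ be the left-hand side of \eqref{eq:new}. If $\rho\equiv1$ we write $\cE_D[u]$, and $\cE_D(u,v)$ is its polarization. By (F5), $\cE_D[v]=\cE(v,v)$ for $v\in\cF_e^D$.

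Suppose that $\rho$ is bounded and has compact support. Then there is a Lipschitz convex $\Phi$ with Lipschitz derivative and $\Phi''=\rho$ a.e. Its Bregman divergence
\[
F(a,b)=\Phi(b)-\Phi(a)-\Phi'(a)(b-a)
\]
is continuous and nonnegative, and $F(a,b)+F(b,a)=\Theta_\rho(a,b)$. By the symmetry of $J$,
\begin{equation}\label{eq:EF}
\cE^\rho_D[u]=\mu_u(D)+\iint_{D\times D^c}F(u(z),u(x))\,J(\dd x,\dd z),
\end{equation}
where $\mu_u$ is the following measure on $D$:
\begin{equation}\label{eq:mu}
\mu_u(\dd x)=\rho(u(x))\,\Gamma[u](\dd x)+\int_{y\in E_\dagger}F(u(x),u(y))\,J(\dd x,\dd y).
\end{equation}
For integrable $\xi$ and $a\in\R$, expanding both sides gives the variance formula, cf.\ \cite[Lemma 2.1]{BGPR},
\begin{equation}\label{eq:var}
\EE F(a,\xi)=F(a,\EE\xi)+\EE F(\EE\xi,\xi).
\end{equation}

A \emph{weight} is a locally integrable $\rho\colon\R\to(0,\infty)$. We regard $\rho_p$ as a weight by changing its value at $0$. For a weight let $\psi(a)=\int_0^a\sqrt\rho$. By the Cauchy--Schwarz inequality and \eqref{eq:K},
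\begin{equation}\label{eq:comp}
(\psi(b)-\psi(a))^2\le\Theta_\rho(a,b)\le K_\rho(\psi(b)-\psi(a))^2 .
\end{equation}
For $\rho_p$ we have $\psi(a)=\frac2p\sqrt{p-1}\,a^{\langle p/2\rangle}$. If $ab\ge0$, then $\Theta_{\rho_p}(a,b)\le(b^{\langle p/2\rangle}-a^{\langle p/2\rangle})^2$ by the inequality of arithmetic and geometric means. If $ab\le0$, homogeneity and symmetry reduce the quotient in \eqref{eq:K} to $a=-t\in[-1,0]$ and $b=1$. This proves \eqref{eq:Kp}.

As in \cite{BFR,GK}, local regularity is best imposed on $\psi(u)$. If $\psi(u)\in\Floc$, we read the first term in \eqref{eq:new} as $\Gamma[\psi(u)](D)$. We define the Sobolev--Bregman space
\[
\cV^\rho_D=\{u\colon E_\dagger\to\R\ |\ \psi(u)\in\Floc,\ \cE_D^\rho[u]<\infty\}.
\]
The two readings are consistent.
\begin{lemma}\label{lem:chain}
Let $\rho$ be a weight and $u\in\Floc$. If $\cE^\rho_D[u]<\infty$, then $\psi(u)\in\Floc$. If $\psi(u)\in\Floc$, then $\Gamma[\psi(u)]=\rho(u)\Gamma[u]$.
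\end{lemma}
\begin{proof}
Let $\psi_k(a)=\int_0^a\sqrt{\rho\wedge k}$. Then $\cE_D[\psi_k(u)]\le\cE^\rho_D[u]$. With $\chi=\chi_n$ from Lemma \ref{lem:cut} we have $\chi\psi_k(u)\in\cF$, and the product rule gives
\[
\cE(\chi\psi_k(u),\chi\psi_k(u))\le2\cE_D^\rho[u]+2\|\psi(u)\|^2_{L^\infty(O_n)}\cE(\chi,\chi).
\]
Since $\chi\psi_k(u)\to\chi\psi(u)$ in $L^2$, we get $\chi\psi(u)\in\cF$ and the first claim. Next, $\psi_k(u)$ is a Lipschitz function of $u$ and also of $\psi(u)$. By (F5), $(\rho\wedge k)(u)\,\Gamma[u]=(1\wedge k/\rho)(u)\,\Gamma[\psi(u)]$. Let $k\to\infty$.
\end{proof}

\subsection{The interaction measure}
A \emph{terminal variable} is a function $V$ of the path stopped at $\tau$ such that $V\circ\theta_t=V$ on $\{t<\tau\}$. Examples are $X_\tau$ and $\one_\cJ$. If $V\ge0$, then $\EE^xV$ is excessive for the killed process. We let
\[
\Lambda=\int_0^\tau f(X_t)\,\dd t,\qquad z_\eps=\eps^{-1}f(X_0)\one_{\{\Lambda<\eps\}},\qquad\eps>0 .
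\]
Note that $0<\Lambda<\infty$ a.s. Let $X'$ be a second copy of $X$, and let primes denote functionals of $X'$. Put $L=\Lambda+\Lambda'$ and
\[
\bQ=\int_D\PP^x\otimes\PP^x\,m(\dd x),\qquad \bN=\frac{f(X_0)}{L}\,\bQ .
\]
Both measures are invariant under the exchange of $X$ and $X'$. The \emph{interaction measure} $\gamma_D$ is the image of $\bN$ under $(X'_{\tau'},X_\tau)$. For a real terminal variable $\xi$ and for $g\colon D^c\to\R$ we define
\[
\cH^\rho_D[\xi]=\tfrac12\bN[\Theta_\rho(\xi',\xi)],\qquad \cH^\rho_D[g]=\cH^\rho_D[g(X_\tau)] .
\]
Thus $\cH^\rho_D[g]$ is the right-hand side of \eqref{eq:new}. We omit $\rho$ if $\rho\equiv1$.

We glue the two paths into one c\`adl\`ag path $(Y_t)_{t\in\R}$. For $t\ge0$ let $Y_t=X_{t\wedge\tau}$, and for $t>0$ let $Y_{-t}$ be the left limit at $t$ of $s\mapsto X'_{s\wedge\tau'}$. Let $I=(-\tau',\tau)$. A functional of $Y$ is \emph{invariant} if it is unchanged by the shifts $\theta_tY=Y_{t+\cdot}$ with $t\in I$. For instance, $L=\int_If(Y_t)\,\dd t$ is invariant, and so are $V$ and $V'$ for terminal $V$.

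\begin{lemma}\label{lem:mtp}
For every functional $Z\ge0$ of $Y$,
\begin{equation}\label{eq:mtp}
\bN\Big[\int_IZ\circ\theta_t\,\dd t\Big]=\bQ[Z].
\end{equation}
For invariant $\Psi\ge0$ we have $\bQ[z'_\eps\Psi]\uparrow\bN[\Psi]$ as $\eps\downarrow0$.
\end{lemma}
\begin{proof}
Let $t>0$. By symmetry, the law of $(X_s)_{0\le s\le t}$ on $\{t<\tau\}$, with initial measure $m$, is invariant under time reversal. Together with the Markov property this gives
\[
\bQ[Z\circ\theta_t;\ t\in I]=\bQ[Z;\ -t\in I].
\]
Indeed, on both sides $Z$ is evaluated at a path consisting of such a segment, placed on $[-t,0]$ and continued from its two ends by independent stopped copies of $X$. Replacing $Z$ by $Z\circ\theta_{-t}$ we get the same equality for negative times. We apply it to $f(Y_{-t})Z/L$ and integrate in $t$:
\[
\bN\Big[\int_IZ\circ\theta_t\,\dd t\Big]=\int_\R\bQ\Big[\frac{f(Y_{-t})}LZ;\ -t\in I\Big]\dd t=\bQ[Z].
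\]
For the second claim take $Z=z'_\eps\Psi$ and note that
\begin{equation}\label{eq:z}
\int_Iz'_\eps\circ\theta_t\,\dd t=\frac1\eps\int_If(Y_t)\,\one_{\{\int_{-\tau'}^tf(Y_s)\dd s<\eps\}}\,\dd t=1\wedge\frac L\eps .\qedhere
\end{equation}
\end{proof}
If $\tilde f$ is another function as in (F1), then \eqref{eq:mtp} with $Z=\Psi\tilde f(Y_0)/\tilde L$ shows that $\bN[\Psi]$ does not depend on $f$ for invariant $\Psi$. The choice $Z=\Psi/(\tau+\tau')$ gives \eqref{eq:gammaintro}. Similarly, for $A\subset E\setminus D$ and $B\subset D^c$,
\[
\gamma_D(A\times B)=\lim_{t\downarrow0}\frac1t\int_D\PP^x(\tau<t,\ X_\tau\in A)\,\PP^x(X_\tau\in B)\,m(\dd x).
\]
So $\gamma_D$ combines the Feller measure and the supplementary Feller measure of \cite[(1.4), (1.5)]{CFY}.

\begin{lemma}\label{lem:pot}
{\rm(i)} For terminal $V\ge0$ and a measure $\mu$ on $D$ as in {\rm(F1)}, as $\eps\downarrow0$,
\[
\bQ[z'_\eps V'\,G_D\mu(X_0)]=\int_D\EE^x[V(1\wedge\Lambda/\eps)]\,\mu(\dd x)\ \uparrow\ \int_D\EE^xV\,\mu(\dd x).
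\]
{\rm(ii)} For a terminal variable $\xi$ with values in a measurable space, and for $\Psi\ge0$,
\[
\bN[\Psi(X'_{\tau'},\xi);\ \cJ']=\iint_{D\times D^c}\EE^x\Psi(z,\xi)\,J(\dd x,\dd z).
\]
\end{lemma}
\begin{proof}
Let $\phi(x)=\EE^x[z_\eps V]$. By the Markov property,
\[
G_D\phi(x)=\EE^x\Big[\frac V\eps\int_0^\tau f(X_t)\one_{\{\int_t^\tau f(X_s)\dd s<\eps\}}\dd t\Big]=\EE^x[V(1\wedge\Lambda/\eps)].
\]
The left-hand side in (i) is $\int\phi\,G_D\mu\,\dd m=\int G_D\phi\,\dd\mu$, and (i) follows.

By (F2), $\EE^x[k(X_\tau);\cJ]=G_D\sigma(x)$ with $\sigma(\dd x)=\one_D(x)\int_{D^c}k(z)J(\dd x,\dd z)$. Hence (i) yields
\[
\bQ[z'_\eps\Psi(X_\tau,\xi');\ \cJ]=\iint_{D\times D^c}\EE^x[\Psi(z,\xi)(1\wedge\Lambda/\eps)]\,J(\dd x,\dd z)
\]
for $\Psi$ of product form. Both sides are finite measures in $\Psi$, because $f\in L^1(m)$, so the equality holds for all $\Psi$. Let $\eps\downarrow0$ and exchange $X$ with $X'$.
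\end{proof}

\section{Hardy--Stein identity}\label{sec:HS}
\begin{definition}
The \emph{trace} of $u\colon E_\dagger\to\R$ is
\[
\Tr u=u(X_\tau)\ \text{ on }\cJ,\qquad \Tr u=\lim_{t\uparrow\tau}u(X_t)\ \text{ on }\cC,
\]
provided that the limit exists and is finite a.s. We call $u$ \emph{regular harmonic} if it has a trace, and $\EE^x|\Tr u|<\infty$ and $u(x)=\EE^x\Tr u$ for q.e.\ $x\in D$.
\end{definition}
Using the essential upper limit on the remaining paths, we regard $\Tr u$ as a terminal variable. If the process exits by a jump, the trace is simply the restriction to $D^c$. We also have $\Tr u=u(X_\tau)$ if $u$ is continuous on $E_\dagger$ and $\tau<\infty$. In general the exit position does not determine the trace, as Brownian motion in a slit disc shows.

For $g\colon D^c\to\R$, the Poisson integral $P_D[g]$ equals $\EE^xg(X_\tau)$ on $D$ and $g$ on $D^c$. If $w$ has a trace which is $\PP^x$-integrable q.e., we let $\Pi_Dw$ equal $\EE^x\Tr w$ on $D$ and $w$ on $D^c$.

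\begin{lemma}\label{lem:harm}
If $P_D[|g|]<\infty$ q.e., then $P_D[g]$ is regular harmonic with trace $g(X_\tau)$. Likewise $\Pi_Dw$ is regular harmonic with trace $\Tr w$. Regular harmonic functions belong to $\Floc$.
\end{lemma}
\begin{proof}
Let $\xi$ be $g(X_\tau)$ or $\Tr w$, and let $u$ be $P_D[g]$ or $\Pi_Dw$, respectively. By (F3) and the Markov property, the martingale $M_t=\EE^x[\xi|\cG_t]$ equals $u(X_t)$ for $t<\tau$. Let $\tau_n=\tau_{D_n}$. The variable $\xi$ is measurable with respect to $\bigvee_n\cG_{\tau_n}$. For $\Tr w$ this follows from \eqref{eq:nest}, and for $g(X_\tau)$ from the fact that $X_\tau=\lim X_{\tau_n}$ on $\{\tau<\infty\}$. Hence $M_{\tau_n}\to\xi$. By \eqref{eq:nest}, on $\cC$ the limit $\lim_{t\uparrow\tau}M_t$ equals $\xi$. On $\cJ$ we have $\xi=u(X_\tau)$ by definition.

On $D$, a regular harmonic function is a difference of two excessive functions which are finite q.e. Let $h$ be one of them, and let $e_n\in\cF$ be the $1$-equilibrium potential of $D_n$ for the killed process. Then $h\wedge ne_n$ is $1$-excessive and dominated by $ne_n$, so it belongs to $\cF$ by \cite[Lemma 2.3.2]{FOT}. It coincides with $h$ on the sets $D_n\cap\{h<n\}$, which form a nest.
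\end{proof}

\begin{lemma}\label{lem:bracket}
Let $u\in\Floc$ and let $T\le\tau$ be a stopping time. Suppose that for a.e.\ $x$, $M$ is a $\PP^x$-martingale with $M_t=u(X_t)$ for $t<T$. Then $[M]^c_t=2A^{\Gamma[u]}_t$ for $t\le T$, $\PP^x$-a.s.\ for a.e.\ $x$.
\end{lemma}
\begin{proof}
Let $u=u_n\in\cF$ on $U_n$. Fukushima's decomposition \cite[Theorem 5.2.2]{FOT} reads $u_n(X_t)-u_n(X_0)=M^n_t+N^n_t$, where $M^n$ is a martingale and $N^n$ has zero energy. The sums of squared increments of $N^n$ along uniform partitions tend to $0$ in $L^1(\PP^m)$. So the quadratic variations of $M$ and $M^n$ agree before $T\wedge\tau_{U_n}$. The Revuz measure of $[M^n]^c$ is $2\Gamma[u_n]$ by the definition of $\Gamma$. Let $n\to\infty$.
\end{proof}

The next result is the Hardy--Stein identity of Bogdan, Dyda and Luks \cite{BDL} in our setting. We derive it from the It\^o--Meyer formula, as in \cite{BKP}.
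\begin{proposition}\label{prop:HS}
Let $\rho\ge0$ be bounded with compact support. If $u$ is regular harmonic and $\xi=\Tr u$, then
\[
\EE^xF(u(x),\xi)=\EE^x\Phi(\xi)-\Phi(u(x))=G_D\mu_u(x)\qquad\text{for q.e.\ }x\in D .
\]
\end{proposition}
\begin{proof}
The first equality holds because $\EE^x\xi=u(x)$. The martingale $M_t=\EE^x[\xi|\cG_t]$ equals $u(X_t)$ for $t<\tau$ and $\xi$ for $t\ge\tau$. It does not jump at $\tau$ on $\cC$, so all its jumps are from $u(X_{t-})$ to $u(X_t)$ at times $t\le\tau$ with $X_{t-}\in D$. By the It\^o--Meyer and occupation density formulas \cite[Section IV.7]{Pro},
\[
\Phi(M_t)-\Phi(M_0)-\tfrac12\int_0^t\rho(M_s)\,\dd[M]^c_s-\sum_{0<s\le t}F(M_{s-},M_s)
\]
is a local martingale. Since $\Phi$ is Lipschitz, the values of $\Phi(M)$ at stopping times are uniformly integrable. We take expectations along a localizing sequence and pass to the limit. By Lemma \ref{lem:bracket}, (F2) and \eqref{eq:mu}, the second equality holds a.e., and by (F3) it holds q.e.
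\end{proof}

\section{The Douglas identity}\label{sec:main}
Recall that the Dirichlet form and the open set $D$ are subject to no regularity assumptions beyond those of Section \ref{sec:prelim}.
\begin{theorem}[\bf Douglas identity]\label{th:main}\
\begin{enumerate}
\item[(i)] Let $\rho\colon\R\to[0,\infty]$. If $u$ is regular harmonic, then $\cE^\rho_D[u]=\cH_D^\rho[\Tr u]$, whether finite or not. In particular, if $g\colon D^c\to\R$ and $P_D[|g|]<\infty$ q.e., then
\begin{equation}\label{eq:main}
\cE_D^\rho[P_D[g]]=\cH^\rho_D[g].
\end{equation}
If $\rho$ is a weight, the condition on $g$ follows from $\cH^\rho_D[g]<\infty$.
\item[(ii)] Let $\rho$ be a weight with $K_\rho<\infty$. Then every $u\in\cV_D^\rho$ has a trace, and
\begin{equation}\label{eq:trace}
\cH^\rho_D[\Tr u]\le K_\rho\,\cE^\rho_D[u].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:rec}
If the killed process is not transient, then $D$ splits into invariant transient and recurrent parts \cite[Section 1.6]{FOT}. On the recurrent part $\tau=\infty$, so $P_D[g]$ equals the constant $g(\dagger)$ there, and no jumps connect this part with its complement. It therefore contributes nothing to $\cE^\rho_D[P_D[g]]$. If $m$ is restricted to the transient part in the definition of $\bQ$, then \eqref{eq:main} holds with the same proof.
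\end{remark}

We note two consequences and then prove all three statements.
\begin{corollary}\label{cor:ext}
Let $\rho$ be a weight. If $\cH_D^\rho[g]<\infty$, then $P_D[g]\in\cV_D^\rho$. If $K_\rho<\infty$ and $u\in\cV_D^\rho$, then $\Pi_Du\in\cV^\rho_D$ has the same trace as $u$, and $\cE^\rho_D[\Pi_Du]\le K_\rho\cE_D^\rho[u]$.
\end{corollary}
Thus a regular harmonic function minimizes $\cE^\rho_D$, up to the factor $K_\rho$, among the functions with the same trace.

\begin{corollary}\label{cor:levy}
Let $X$ be a pure-jump symmetric L\'evy process in $\R^d$ with an arbitrary L\'evy measure. Let $D$ be open and $\PP^x(\cJ)=1$ for a.e.\ $x\in D$. Then \eqref{eq:main} holds with
\[
\gamma_D(\dd w,\dd z)=\int_{x\in D}\PP^x(X_\tau\in\dd z)\,J(\dd x,\dd w).
\]
If $\rho$ is a weight with $K_\rho<\infty$, then $\cH^\rho_D[u|_{D^c}]\le K_\rho\cE^\rho_D[u]$ for every Borel $u\colon\R^d\to\R$.
\end{corollary}
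For $\rho=\rho_p$ and $J(\dd x,\dd y)=\nu(x,y)\,\dd x\,\dd y$ this contains both parts of \cite[Theorem 4.1]{BGPR}.

\begin{lemma}\label{lem:int}
If $\rho$ is a weight, $\xi$ is a real terminal variable and $\cH^\rho_D[\xi]<\infty$, then $\EE^x|\xi|<\infty$ q.e.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mtp}, $\bQ[z_2'\Theta_\rho(\xi',\xi)]<\infty$. Since $\EE^x\Lambda\le1$, we have $\PP^x(\Lambda<2)\ge1/2$. So for a.e.\ $x$ there is $a\in\R$ with $\EE^x\Theta_\rho(a,\xi)<\infty$. As $\Theta_\rho(a,b)\ge c(a)|b-a|$ for $|b-a|\ge1$, with $c(a)>0$, we get $\EE^x|\xi|<\infty$ a.e., and we apply (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(i)}]
By Lemmas \ref{lem:harm} and \ref{lem:int} it suffices to prove the first statement. By monotone convergence we may assume that $\rho$ is bounded and has compact support. Let $\xi=\Tr u$ and $\mu=\mu_u$. The symmetry of $\bN$ gives
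\begin{equation}\label{eq:split}
\cH^\rho_D[\xi]=\bN[F(\xi',\xi)]=\bN[F(\xi',\xi);\cJ']+\bN[F(\xi',\xi);\cC'].
\end{equation}
By \eqref{eq:var} and Proposition \ref{prop:HS}, for q.e.\ $x\in D$ and all $a\in\R$,
\begin{equation}\label{eq:key}
\EE^xF(a,\xi)=F(a,u(x))+G_D\mu(x).
\end{equation}

\emph{Entrance by a jump.} On $\cJ'$ we have $\xi'=u(X'_{\tau'})$. Let $\sigma(\dd x)=\one_D(x)J(\dd x,D^c)$, so that $G_D\sigma(x)=\PP^x(\cJ)$ by (F2). Lemma \ref{lem:pot}\,(ii), \eqref{eq:key} and (F1) give
\begin{equation}\label{eq:jump}
\bN[F(\xi',\xi);\cJ']=\iint_{D\times D^c}F(u(z),u(x))\,J(\dd x,\dd z)+\int_D\PP^x(\cJ)\,\mu(\dd x).
\end{equation}

\emph{Continuous entrance.} We claim that
\begin{equation}\label{eq:cont}
\bN[F(\xi',\xi);\cC']=\int_D\PP^x(\cC)\,\mu(\dd x).
\end{equation}
Let $S_\eps=\bQ[z'_\eps F(u(Y_0),\xi);\cC']$. Integrating first over $X$, we get $S_\eps=\bQ[z'_\eps G_D\mu(X_0);\cC']$. By Lemma \ref{lem:pot}\,(i), $S_\eps$ increases to the right-hand side of \eqref{eq:cont} as $\eps\downarrow0$. By Lemma \ref{lem:mtp} and \eqref{eq:key} with $a=\xi'$,
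\[
\bN[F(\xi',\xi);\cC']\ge\bQ[z'_\eps F(\xi',\xi);\cC']\ge\bQ[z'_\eps G_D\mu(X_0);\cC']=S_\eps .
\]
This proves one inequality in \eqref{eq:cont}. For the other, we use \eqref{eq:mtp} to write
\[
S_\eps=\bN\Big[\int_I(z'_\eps\circ\theta_t)\,F(u(Y_t),\xi)\,\dd t;\ \cC'\Big].
\]
By \eqref{eq:z}, for $\eps<L$ the inner integral is an average of $F(u(Y_t),\xi)$ over an interval $(-\tau',t_\eps)$, and $t_\eps\downarrow-\tau'$ as $\eps\downarrow0$. For all but countably many $t\in(-\tau',0)$ we have $Y_t=X'_{-t}$, and on $\cC'$ we have $u(X'_{-t})\to\xi'$ as $t\downarrow-\tau'$. Since $F$ is continuous, the averages converge to $F(\xi',\xi)$ on $\cC'$. Fatou's lemma gives $\bN[F(\xi',\xi);\cC']\le\lim_{\eps\downarrow0}S_\eps$, and \eqref{eq:cont} follows.

The sum of \eqref{eq:jump} and \eqref{eq:cont} is the right-hand side of \eqref{eq:EF}. In view of \eqref{eq:split}, the proof is complete.
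\end{proof}

For part (ii) we need the quadratic Dirichlet principle for all functions of finite energy.
\begin{proposition}\label{prop:DP}
If $u\in\Floc$ and $\cE_D[u]<\infty$, then $u$ has a trace and $\cH_D[\Tr u]\le\cE_D[u]$.
\end{proposition}
\begin{proof}
The functional $w\mapsto\cE_D(u,w)$ is bounded on $\cF^D_e$. Let $v\in\cF^D_e$ represent it, and put $h=u-v$. Then $\cE_D(h,w)=0$ for $w\in\cF_e^D$, so $\cE_D[h]\le\cE_D[u]$. By (F4), $\Tr v=0$. If we show that $h$ is regular harmonic, then $\Tr u=\Tr h$, and part (i) gives $\cH_D[\Tr u]=\cE_D[h]\le\cE_D[u]$.

Apply Lemma \ref{lem:cut} to $h$. Fix $n$ and let $U=U_n$, $\chi=1-(1-\chi_n)^2$ and $k=(1-\chi)h$. Then $\chi h\in\cF\cap\cF^D_e$ and $k=0$ on $U$. Let $|h|\le C$ on $U$. For $x\in U$ and $y\in E_\dagger$,
\[
|k(y)|\le|\chi_n(x)-\chi_n(y)|\,|h(x)-h(y)|+C(\chi_n(x)-\chi_n(y))^2 .
\]
So $\iint_{U\times E_\dagger}|k(y)|J(\dd x,\dd y)<\infty$, and $\sigma(\dd x)=\one_U(x)\int k(y)J(\dd x,\dd y)$ is a finite signed measure.

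Let $w\in\cF^U_e$ be bounded. At q.e.\ point either $k$ or $w$ vanishes. Hence the local part of $\cE_D(k,w)$ is zero by (F5), and the jump part is $-\int w\,\dd\sigma$. Thus
\[
\cE(\chi h,w)=\cE_D(h,w)-\cE_D(k,w)=\int w\,\dd\sigma .
\]
We take $w=G_U\phi$ with $|\phi|\le f$. By (F4) and (F1),
\[
\int_U\phi(x)\big(\chi h(x)-\EE^x(\chi h)(X_{\tau_U})\big)\,m(\dd x)=\int_U\phi\,G_U\sigma\,\dd m .
\]
If $X$ is continuous at $\tau_U$, then so is $\chi(X)$, and $k(X_{\tau_U})=0$. Therefore (F2) gives $G_U\sigma(x)=\EE^xk(X_{\tau_U})$, with absolute convergence for a.e.\ $x\in U$. Since $\phi$ is arbitrary,
\[
h(x)=\EE^xh(X_{\tau_U})\qquad\text{for a.e.\ }x\in U .
\]
By the Markov property and right-continuity, $M^n_t=h(X_{t\wedge\tau_{U_n}})$ is a uniformly integrable $\PP^x$-martingale for a.e.\ $x$.

The measure $\mu(\dd x)=2\Gamma[h](\dd x)+\int(h(x)-h(y))^2J(\dd x,\dd y)$ on $D$ is finite, so $\int fG_D\mu\,\dd m\le\mu(D)<\infty$. By Lemma \ref{lem:bracket} and (F2), for a.e.\ $x$ and all $n$,
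\[
\EE^x(h(X_{\tau_{U_n}})-h(x))^2=\EE^x[M^n-M^n_0]_\infty\le G_D\mu(x)<\infty .
\]
So the martingale $(h(X_{\tau_{U_n}}))_n$ converges a.s.\ and in $L^2(\PP^x)$ to some $\xi$, and $\EE^x[\xi|\cG_t]=h(X_t)$ for $t\le\tau_{U_n}$. By \eqref{eq:nest}, $\xi=\Tr h$. Hence, for a.e.\ $x$, the trace exists $\PP^x$-a.s., is integrable, and has mean $h(x)$. By (F3), applied to expectations of terminal variables, this holds for q.e.\ $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(ii)}]
Since $\Theta_\rho(0,b)\to\infty$ as $|b|\to\infty$, \eqref{eq:comp} shows that $\psi$ is a homeomorphism of $\R$ onto $\R$. Also by \eqref{eq:comp}, $\cE_D[\psi(u)]\le\cE^\rho_D[u]<\infty$. By Proposition \ref{prop:DP}, $\psi(u)$ has a trace. Therefore so does $u$, and
\[
\cH^\rho_D[\Tr u]\le K_\rho\cH_D[\Tr\psi(u)]\le K_\rho\cE_D[\psi(u)]\le K_\rho\cE^\rho_D[u].\qedhere
\]
\end{proof}

\begin{proof}[Proofs of the corollaries]
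Corollary \ref{cor:ext} follows from the theorem and Lemmas \ref{lem:chain}, \ref{lem:harm} and \ref{lem:int}. In Corollary \ref{cor:levy} we have $\bN(\cC')=0$, so the formula for $\gamma_D$ is Lemma \ref{lem:pot}\,(ii) with $\xi=X_\tau$. For the inequality we may assume that $\cE^\rho_D[u]<\infty$ and, by truncation and monotone convergence, that $u$ is bounded. For a L\'evy process, $\cF$ consists of all $L^2$ functions of finite energy. So $\chi\psi(u)\in\cF$ for all $\chi\in C_c^\infty(D)$. After a change on a null subset of $D$, which does not affect $\cE_D^\rho[u]$, we get $u\in\cV^\rho_D$. Now apply \eqref{eq:trace}.
\end{proof}

\section{The optimal constant}\label{sec:sharp}
For Brownian motion on an interval, the function $u$ with $\psi(u)$ affine shows that $K_\rho$ cannot be lowered in \eqref{eq:trace}. For a jump process the first inequality in \eqref{eq:comp} causes a loss, unless almost all the energy is carried by small increments of $u$. We arrange this by means of a Cantor set of critical dimension.

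\begin{theorem}\label{th:sharp}
Let $0<\alpha<2$, $\alpha<d$, and let $\cE$ be the Dirichlet form of $\Delta^{\alpha/2}$ on $\R^d$. Let $\rho$ be a weight and $K<K_\rho\le\infty$. Then there are a bounded open set $D$ with smooth boundary and a bounded continuous $u\in\cV^\rho_D$ such that
\[
\cH^\rho_D[u|_{D^c}]>K\,\cE_D^\rho[u].
\]
\end{theorem}
So $K_\rho$ is the best constant in Theorem \ref{th:main} and Corollaries \ref{cor:ext} and \ref{cor:levy}, and there is no trace inequality if $\rho\notin A_\infty$.

\begin{proof}
Choose $a<b$ and $R>(\psi(b)-\psi(a))^2$ with $\Theta_\rho(a,b)>KR$. Below, $n\to\infty$, and the constants $c,c_1,C>0$ do not depend on $n$.

\emph{Step 1: a potential with few large increments.} Let $r=2^{-d/(d-\alpha)}<1/2$ and $\ell=r^n$. Let $\Sigma$ be the $n$-th generation of the four-corner type Cantor set in $[0,1]^d$ with ratio $r$, that is, the standard union of $2^{dn}$ cubes of side $\ell$. Let $\mu$ be the normalized Lebesgue measure on $\Sigma$ and $\delta(x)=\dist(x,\Sigma)+\ell$. A cube of generation $j\le n$ has mass $r^{j(d-\alpha)}$. Therefore
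\[
\mu(B(x,t))\le Ct^{d-\alpha}(1\wedge t/\ell)^\alpha,\qquad |\{\delta\le t\}|\le Ct^\alpha\quad(\ell\le t\le2),
\]
and $\mu(B(x,t))\ge ct^{d-\alpha}$ for $x\in\Sigma$ and $\ell\le t\le1$.

Let $v$ be the Riesz potential of $\mu$. It is continuous, smooth off $\Sigma$, and vanishes at infinity. It belongs to the extended space $\cF_e$, and $\cE(v,w)=\int w\,\dd\mu$ for $w\in\cF_e$. By scaling,
\[
v(x)=c\int_0^\infty v_t(x)\,\frac{\dd t}t,\qquad v_t(x)=t^{\alpha-d}\int(1-|x-y|/t)_+\,\mu(\dd y).
\]
We have $v_t\le C(1\wedge t/\ell)^\alpha$, $v_t\le t^{\alpha-d}$, and $v_t(x)=0$ for $t\le\dist(x,\Sigma)$. Also $v_t\ge c$ on $\Sigma$ for $2\ell\le t\le1$. So $v\le Cn$ everywhere, $v\ge c_1n$ on $\Sigma$, and $v\le C$ at distance at least $1$ from $\Sigma$. Moreover, $\int_0^{\delta(x)}v_t(x)\,\dd t/t\le C$ and $|v_t(x)-v_t(y)|\le C(1\wedge|x-y|/t)$. Splitting the integral at $\delta(x)$, we get
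\[
|v(x)-v(y)|\le C\log\big(2+|x-y|/\delta(x)\big)\qquad\text{if }\delta(x)\le\delta(y).
\]
Let $S=\{(x,y):|v(x)-v(y)|>\sqrt n\}$. For large $n$, if $(x,y)\in S$ and $\delta(x)\le\delta(y)$, then $\delta(x)\le2$ and $|x-y|\ge e^{c\sqrt n}\delta(x)$. Since $J(\dd x,\dd y)=c|x-y|^{-d-\alpha}\dd x\,\dd y$,
\begin{equation}\label{eq:S}
J(S)\le Ce^{-c\sqrt n}\int_{\{\delta\le2\}}\delta(x)^{-\alpha}\,\dd x\le Cne^{-c\sqrt n}=o(n^{-2}).
\end{equation}

\emph{Step 2: the set $D$.} By Sard's theorem, $v$ has regular values $\lambda_0\in(1,2)$ and $\lambda\in(c_1n/4,c_1n/2)$. Put
\[
D=\{\lambda_0<v<\lambda\},\qquad A=\{v\le\lambda_0\},\qquad B=\{v\ge\lambda\}\supset\Sigma .
\]
Then $D$ is bounded and smooth. Let $e=P_D[\one_B]$. It belongs to $\cF_e$, because $\one_B$ is the restriction to $D^c$ of a Lipschitz function of $v$ vanishing at $0$. Let $\lambda_1=\lambda+\sqrt n$. We have
\[
1=\int e\,\dd\mu=\cE(e,v\wedge\lambda_1)+\cE(e,(v-\lambda_1)_+).
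\]
Since $e=1$ on $B$, only pairs in $S$ contribute to the last term, which is therefore $O(nJ(S))=o(1)$. Further, $\cE(v\wedge\lambda_1,v\wedge\lambda_1)\le\cE(v,v\wedge\lambda_1)\le\lambda_1$. By the Cauchy--Schwarz inequality, $\cE(e,e)\ge(1-o(1))/\lambda$. As $A\times B\subset S$, \eqref{eq:main} with $\rho\equiv1$ gives
\begin{equation}\label{eq:lower}
\gamma_D(A\times B)=\cE_D[e]\ge\cE(e,e)-J(S)\ge(1-o(1))/\lambda .
\end{equation}

\emph{Step 3: the function $u$.} There is a continuous $q>0$ on $[a,b]$ with $\int_a^bq=1$ and $\int_a^b\rho/q<R$. Indeed, the normalized $\sqrt\rho$ gives the value $(\psi(b)-\psi(a))^2$. We truncate it from above and below, approximate it boundedly a.e.\ by continuous functions, and normalize again. Let $\vartheta\in C^1[0,1]$ be the inverse of $s\mapsto\int_a^sq$. Then
\[
\int_0^1\rho(\vartheta)\,\vartheta'^2=\int_a^b\rho/q<R,\qquad\int_0^1\rho(\vartheta)\,\vartheta'=\int_a^b\rho<\infty .
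\]
Extend $\vartheta$ by $a$ to the left and by $b$ to the right. Put $l=\lambda-\lambda_0$, $h=(v-\lambda_0)/l$ and $u=\vartheta(h)$. Then $u=a$ on $A$ and $u=b$ on $B$.

For $k\ge0$ vanishing outside $[0,1]$ we have
\begin{equation}\label{eq:flux}
\tfrac12\iint\Theta_k(h(x),h(y))\,J(\dd x,\dd y)\le\frac1l\int_0^1k .
\end{equation}
Indeed, for bounded $k$ and $\phi(t)=\int_0^tk$, the left-hand side is $l^{-1}\cE(v,\phi(h))=l^{-1}\int\phi(h)\,\dd\mu$. The general case follows by monotone convergence.

If $(x,y)\notin S$, then $|h(x)-h(y)|\le\sqrt n/l$. Let $\eta_n\to0$ be the modulus of continuity of $\vartheta'$ on $[0,1]$ at $\sqrt n/l$. For $0<t-s\le\sqrt n/l$,
\[
\Theta_\rho(\vartheta(s),\vartheta(t))=(\vartheta(t)-\vartheta(s))\int_s^t\rho(\vartheta)\vartheta'\le\Theta_k(s,t),\qquad k=\rho(\vartheta)\,\vartheta'(\vartheta'+\eta_n)\one_{[0,1]} .
\]
By \eqref{eq:flux} and \eqref{eq:S}, for large $n$,
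\[
\cE^\rho_D[u]\le\frac1l\int_0^1k+\Theta_\rho(a,b)J(S)\le\frac R\lambda .
\]
In particular, the bounded continuous function $\psi(u)$ has finite energy, so $u\in\cV_D^\rho$. By \eqref{eq:lower},
\[
\cH^\rho_D[u|_{D^c}]=\Theta_\rho(a,b)\,\gamma_D(A\times B)\ge(1-o(1))\,\Theta_\rho(a,b)/\lambda ,
\]
which exceeds $K\cE^\rho_D[u]$ for large $n$.
\end{proof}
The theorem covers every $\alpha$ when $d\ge2$. We do not determine the best constant for a fixed $\Delta^{\alpha/2}$ with $d=1\le\alpha$.

\section{Further discussion}\label{sec:disc}
Since $\rho$ in \eqref{eq:main} is arbitrary, the Douglas identity holds at almost every level separately. For instance, if $\Gamma=0$ and $u=P_D[g]$, then for a.e.\ $s\in\R$,
\[
\iint_{(D^c\times D^c)^c}\one_{\{u(x)<s<u(y)\}}(u(y)-u(x))\,J(\dd x,\dd y)=\iint_{D^c\times D^c}\one_{\{g(w)<s<g(z)\}}(g(z)-g(w))\,\gamma_D(\dd w,\dd z).
\]
So the flux of $u$ through the level $s$ is determined by the exterior data. The decomposition of energy by levels goes back to Bouleau \cite{Bou}.

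Our first example shows the part of $\gamma_D$ which is absent from \eqref{eq:old}.
\begin{example}\label{ex:plane}
Consider $\Delta^{\alpha/2}$ with $1<\alpha<2$ and $d\ge2$, and let $D=\{x_d\ne0\}$. The right-hand side of \eqref{eq:old} vanishes, because $D^c$ is a null set. For $g\in C_c^\infty(\R^{d-1})$, the function $P_D[g]$ minimizes $\cE$ among the extensions of $g$. By the Cauchy--Schwarz inequality in the last Fourier variable, the minimum is the form of $\Delta^{(\alpha-1)/2}$ on $\R^{d-1}$ at $g$, multiplied by $2\pi/\int_\R(1+t^2)^{-\alpha/2}\dd t$. With $\rho\equiv1$, \eqref{eq:main} then identifies $\gamma_D$ off the diagonal. We conclude that for every $\rho$, every $g$ with convergent Poisson integral, and $u=P_D[g]$,
\[
\iint_{\R^d\times\R^d}\frac{\Theta_\rho(u(x),u(y))}{|x-y|^{d+\alpha}}\,\dd x\,\dd y=C(d,\alpha)\iint_{\R^{d-1}\times\R^{d-1}}\frac{\Theta_\rho(g(w),g(z))}{|w-z|^{d+\alpha-2}}\,\dd w\,\dd z .
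\]
The endpoint $p=1$, with the integrand $(\sgn b-\sgn a)(b-a)$, fails here. If $g$ is the indicator of a ball, then $u>0$ on $D$, so the left-hand side is zero and the right-hand side is not.
\end{example}

For a pure-jump form, both sides of \eqref{eq:new} make sense with the integrand $(\phi(b)-\phi(a))(b-a)$ for any continuous nondecreasing $\phi$. Theorem \ref{th:main} gives equality if $\phi$ is locally absolutely continuous. This condition is also necessary for equality to hold for all such forms.
\begin{example}\label{ex:singular}
Suppose that $\phi$ is not locally absolutely continuous. Then the measure $\dd\phi$ charges a compact Lebesgue null set. Let $m$ be the restriction of $\dd\phi$ to that set and $E$ the support of $m$, a perfect set. Let $a=\min E$ and $b=\max E$, and let $(a_i,b_i)$ be the components of $[a,b]\setminus E$. The trace on $E$ of the Dirichlet integral on $[a,b]$ is the regular pure-jump form
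\[
\cE(u,u)=\sum_i\frac{(u(b_i)-u(a_i))^2}{b_i-a_i}
\]
on $L^2(m)$, see \cite[Chapter 5]{CF}. Take $D=E\setminus\{a,b\}$ and $g(z)=z$. Then $P_D[g](x)=x$, and \eqref{eq:main} with $\rho\equiv1$ gives $\gamma_D(\{(a,b)\})=1/(b-a)$. For the integrand given by $\phi$, the right-hand side of the Douglas identity is $\phi(b)-\phi(a)$, while the left-hand side is
\[
\sum_i(\phi(b_i)-\phi(a_i))=\phi(b)-\phi(a)-m(E)<\phi(b)-\phi(a).
\]
\end{example}

\begin{thebibliography}{99}
\bibitem{BDL} K. Bogdan, B. Dyda, T. Luks, On Hardy spaces of local and nonlocal operators, \emph{Hiroshima Math. J.} 44 (2014), 193--215.
\bibitem{BFR} K. Bogdan, D. Fafu\l a, A. Rutkowski, The Douglas formula in $L^p$, \emph{NoDEA Nonlinear Differential Equations Appl.} 30 (2023); arXiv:2207.07431.
\bibitem{BGPR1} K. Bogdan, T. Grzywny, K. Pietruska-Pa\l uba, A. Rutkowski, Extension and trace for nonlocal operators, \emph{J. Math. Pures Appl.} 137 (2020), 33--69.
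\bibitem{BGPR} K. Bogdan, T. Grzywny, K. Pietruska-Pa\l uba, A. Rutkowski, Nonlinear nonlocal Douglas identity, \emph{Calc. Var. Partial Differential Equations} 62 (2023); arXiv:2006.01932.
\bibitem{BKP} K. Bogdan, D. Kutek, K. Pietruska-Pa\l uba, Bregman variation of semimartingales, \emph{Electron. J. Probab.}, doi:10.1214/26-EJP1616; arXiv:2412.18345.
\bibitem{Bou} N. Bouleau, Energy decomposition by potential level, arXiv:2608.14069.
\bibitem{Ch1} Z.-Q. Chen, On reflected Dirichlet spaces, \emph{Probab. Theory Related Fields} 94 (1992), 135--162.
\bibitem{Ch2} Z.-Q. Chen, On notions of harmonicity, \emph{Proc. Amer. Math. Soc.} 137 (2009), 3497--3510.
\bibitem{CF} Z.-Q. Chen, M. Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}, Princeton University Press, 2012.
\bibitem{CFY} Z.-Q. Chen, M. Fukushima, J. Ying, Traces of symmetric Markov processes and their characterizations, \emph{Ann. Probab.} 34 (2006), 1052--1102.
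\bibitem{Doob} J. L. Doob, Boundary properties of functions with finite Dirichlet integrals, \emph{Ann. Inst. Fourier} 12 (1962), 573--621.
\bibitem{Dou} J. Douglas, Solution of the problem of Plateau, \emph{Trans. Amer. Math. Soc.} 33 (1931), 263--321.
\bibitem{Fuk} M. Fukushima, On Feller's kernel and the Dirichlet norm, \emph{Nagoya Math. J.} 24 (1964), 167--175.
\bibitem{FHY} M. Fukushima, P. He, J. Ying, Time changes of symmetric diffusions and Feller measures, \emph{Ann. Probab.} 32 (2004), 3138--3166.
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{GK} M. Gutowski, M. Kwa\'snicki, Beurling--Deny formula for Sobolev--Bregman forms, \emph{Nonlinear Anal.} 257 (2025); arXiv:2312.10824.
\bibitem{Hunt} G. A. Hunt, Markoff chains and Martin boundaries, \emph{Illinois J. Math.} 4 (1960), 313--340.
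\bibitem{Kuw} K. Kuwae, Functional calculus for Dirichlet forms, \emph{Osaka J. Math.} 35 (1998), 683--715.
\bibitem{Pro} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2005.
\bibitem{Sil} M. L. Silverstein, \emph{Symmetric Markov Processes}, Lecture Notes in Math. 426, Springer, 1974.
\bibitem{SW} J.-O. Str\"omberg, R. L. Wheeden, Fractional integrals on weighted $H^p$ and $L^p$ spaces, \emph{Trans. Amer. Math. Soc.} 287 (1985), 293--321.
\bibitem{Weil} M. Weil, Quasi-processus, \emph{S\'eminaire de Probabilit\'es IV}, Lecture Notes in Math. 124, Springer, 1970.
\end{thebibliography}
\end{document}
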